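# Sextuple point in the color superfluidity of ultra-cold fermions: Exact location, logarithmic criticality and finite-momentum pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an analytic zero-temperature mean-field theory of the quintuple point of three-color fermions in color-orbit and color-flip fields. The point exists, and is unique, if and only if the nonzero momentum transfer satisfies $k_T<(3/2)^{1/3}k_F$. Throughout this range it is the global minimum among uniform states and has positive superfluid stiffness. Its compressibility singularity has the form $x\ln|x|$, in place of the power laws reported earlier. We also show that one of the five phase boundaries ending at the point is unstable along its entire length. A Fulde-Ferrell superfluid takes its place in an exponentially narrow cusp, whose exponent we obtain exactly. When small pair momenta are allowed, the quintuple point therefore becomes a sextuple point.

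---

Ultra-cold fermions allow interactions and artificial gauge fields to be tuned independently. With two internal states, spin-orbit and Zeeman fields can give an s-wave superfluid rings of nodes, which appear through Lifshitz transitions [1,2]. With three internal states, the gas becomes a laboratory analogue of color superconductivity in quark matter [3].

Kurkcuoglu and Sá de Melo studied three colors $\{R,G,B\}$ in color-orbit and color-flip fields [4–6]. For attraction between $R$ and $B$ only, they found a quintuple point where four gapless superfluids meet a gapped one [4,5]. Their phase diagram is numerical, for $k_T=0.35k_F$ and $T=0.02E_F$, and assumes pairs with zero momentum. Qin *et al.* allowed Fulde-Ferrell (FF) pairing [7] in a related two-dimensional model, but found none in this interaction channel [8].

Gapless superfluids can have negative stiffness when their density of zero-energy states is large. This mechanism is known from interior-gap states [9] and gapless color superconductors [10,11]. In this paper, we show that it operates arbitrarily close to the quintuple point. We locate the point for every color-orbit coupling, prove its stability, correct its critical behavior, and find a sixth phase that terminates there. The proofs are in the Supplementary Material.

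We start from the independent-particle Hamiltonian of Ref. [4], with zero detuning and zero quadratic color shift. Measured from the chemical potential $\mu$, it is

$$
{\bf K}({\bf k})=\xi\,{\bf 1}+b\,{\bf J}_x-h\,{\bf J}_z ,\qquad \xi=\frac{k^2}{2m}-\nu . \tag{1}
$$

Here ${\bf J}_\ell$ are spin-one matrices and $b=\sqrt2\,\Omega>0$ is the color-flip field. The color-orbit field is $h=vk_x$, with $v=k_T/m>0$. The shifted chemical potential is $\nu=\mu-E_T$, with $E_T=k_T^2/2m$. The density is $n=k_F^3/2\pi^2$, and $E_F=k_F^2/2m$.

Colors $R$ and $B$ interact with scattering length $a_s$, and their order parameter is $\Delta e^{2i{\bf p}\cdot{\bf r}}$. Exchanging $R$ and $B$ among the holes brings the mean-field Hamiltonian matrix to the form

$$
{\bf H}=\begin{pmatrix}{\bf K}({\bf k}+{\bf p})&\Delta{\bf J}_z\\ \Delta{\bf J}_z&-{\bf K}({\bf k}-{\bf p})\end{pmatrix}. \tag{2}
$$

With $D=\Delta^2$, the thermodynamic potential per volume at $T=0$ is

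$$
\mathcal Q(D,{\bf p})=-\frac{mD}{4\pi a_s}+\int\!\frac{d^3k}{(2\pi)^3}\left[\frac{mD}{k^2}+\frac32\Big(\xi+\frac{p^2}{2m}\Big)-\frac14{\rm Tr}\,|{\bf H}|\right]. \tag{3}
$$

For uniform pairing, ${\bf p}=0$, the quasiparticle energies $E_1\ge E_2\ge E_3$ are the singular values of ${\bf q}={\bf K}+i\Delta{\bf J}_z$. Their product is

$$
E_1E_2E_3=|\xi|\,r,\qquad r=\sqrt{(\xi^2-h^2-w)^2+4Dh^2},\qquad w=b^2-D . \tag{4}
$$

The *loci* of zeros are thus the sphere $\xi=0$ and the rings $k_x=0$, $k_\perp^2/2m=\nu\pm\sqrt w$. The ring condition is the same as for two components [1]. The five phases of Ref. [4] occupy the following regions.

| Phase | Rings | Surfaces | Region |
|---|---|---|---|
| $FG$ | 0 | 0 | $\nu<0,\ w<\nu^2$ |
| $R1S0$ | 1 | 0 | $\nu<0,\ w>\nu^2$ |
| $R1S1$ | 1 | 1 | $\nu>0,\ w>\nu^2$ |
| $R2S1$ | 2 | 1 | $\nu>0,\ 0<w<\nu^2$ |
| $R0S1^*$ | 0 | 1 | $\nu>0,\ w<0$ |

All five meet only at $\nu=w=0$, that is, at

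$$
\mu_c=k_T^2/2m,\qquad \Delta_c=\sqrt2\,\Omega_c . \tag{5}
$$

There ${\bf q}({\bf 0})$ is nilpotent, and the lowest band is very flat: $E_3\propto k_\perp^6$ in the plane $k_x=0$.

Our first result concerns self-consistency. *At given density, the order parameter and number equations have a solution obeying Eq. (5) if and only if*

$$
k_T<(3/2)^{1/3}k_F . \tag{6}
$$

*The values of $\Omega_c$ and $1/a_s$ are then unique, and $\Delta_c$ is the unique global minimum of $\mathcal Q$ among uniform states, including the normal state.* Near this solution, $(\nu,w)$ are continuous coordinates on the phase diagram of $\Omega/E_F$ versus $1/(k_Fa_s)$, so all five phases occur.

Our second result gives the compressibility $\kappa=n^{-2}\partial n/\partial\mu$. *As the point is approached through any of the five uniform phases,*

$$
\frac{\partial n}{\partial\mu}=\Big(\frac{\partial n}{\partial\mu}\Big)_c+\frac{m^2\Gamma^2}{32\pi^2k_T\Delta_c^3}\;w\ln\frac{\Delta_c^2}{|w|}+O(|\nu|+|w|), \tag{7}
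$$

*where $\Gamma=(dD/d\mu)_c$ is finite and positive.* At fixed $\Omega$ and $a_s$ we have $w\simeq-\Gamma(\mu-\mu_c)$, so increasing $\mu$ leads from $R1S0$ to $R0S1^*$. On both sides, $\kappa-\kappa_c$ is asymptotically the same positive multiple of $(\mu-\mu_c)\ln|\mu-\mu_c|$.

Equation (7) replaces the square-root and linear laws reported in Ref. [4]. A new nodal sphere does ordinarily contribute a term proportional to $\sqrt\nu$. Here that term is weighted by the slope in $E_3\simeq Z|\xi|$,

$$
Z(h)=\frac{\sqrt{(w+h^2)^2+4Dh^2}}{b^2+D+h^2}, \tag{8}
$$

and $Z(0)$ vanishes at the quintuple point.

The same factor enters inversely in the response to a superflow. For ${\bf p}\perp\hat{\bf x}$ and $k_0=\sqrt{2m\nu}>0$,

$$
\mathcal Q(D,{\bf p})-\mathcal Q(D,{\bf 0})\le(n-n_n)\frac{p^2}{2m}+o(p^2),\qquad
n_n=\frac{k_0^3}{4\pi^2}\int_0^1\frac{(1-y^2)\,dy}{Z(vk_0y)} . \tag{9}
$$

When the two rings annihilate on the equator of the sphere, $w\to0$, the normal density $n_n$ diverges as $\ln(1/|w|)$. This gives our third result. *The uniform superfluid is unstable on and around the whole $R2S1/R0S1^*$ boundary, at every interaction strength.*

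The quintuple point itself survives, because the sphere has shrunk to zero there. Its superfluid fraction equals one in the $yz$ plane and exceeds $1-\pi/\sqrt{10}>0$ along $x$.

Our fourth result describes how the instability ends. We label the external parameters by the values $(\nu,w)$ of the uniform solution. We then minimize $\mathcal Q$ at fixed $\mu$ over a small fixed neighborhood of $(\Delta,{\bf p})=(\Delta_c,{\bf 0})$. *For every $k_T$ in the range (6) and every $0<\zeta<1$, sufficiently close to the point, the minimum is interior and has*

$$
\begin{aligned}
{\bf p}_\perp&\ne{\bf 0} &&\text{if }\ \nu>0\ \text{ and }\ |w|<\Delta_c^2\,e^{-(1+\zeta)\nu_0/\nu},\\
{\bf p}&={\bf 0} &&\text{if }\ \nu\le0\ \text{ or }\ |w|>\Delta_c^2\,e^{-(1-\zeta)\nu_0/\nu},
\end{aligned}
\qquad \nu_0=\frac{4k_T}{k_F}\frac{E_F^2}{\Delta_c}. \tag{10}
$$

The FF cusp is much narrower than the region $0<w<\nu^2$, so it eliminates none of the uniform phases. A small circuit around the point visits six superfluids:

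$$
FG\to R1S0\to R1S1\to R2S1\to FF\to R0S1^*\to FG .
$$

The FF phase spontaneously breaks rotation symmetry about the $x$ axis, which the other five preserve.

These are zero-temperature mean-field results, and finite temperature rounds the singularities. The instability of the uniform state persists in any larger variational class. Stability is proved against all uniform states and against nearby plane waves. We have not excluded competitors with large pair momentum or several plane waves. We have also not determined the order of the transitions into the FF phase, or its nodal structure.

In conclusion, we obtained the exact location, range of existence and leading compressibility singularity of the multicritical point of three-color superfluids. Allowing pairs to carry a small momentum preserves the point and its five uniform phases, and adds a sixth phase that terminates there.

**References**

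[1] K. Seo, L. Han, and C. A. R. Sá de Melo, Phys. Rev. Lett. **109**, 105303 (2012).
[2] I. M. Lifshitz, Sov. Phys. JETP **11**, 1130 (1960).
[3] M. G. Alford, A. Schmitt, K. Rajagopal, and T. Schäfer, Rev. Mod. Phys. **80**, 1455 (2008).
[4] D. M. Kurkcuoglu and C. A. R. Sá de Melo, arXiv:1811.07272.
[5] D. M. Kurkcuoglu and C. A. R. Sá de Melo, arXiv:1612.02365.
[6] D. M. Kurkcuoglu and C. A. R. Sá de Melo, Phys. Rev. A **97**, 023632 (2018).
[7] P. Fulde and R. A. Ferrell, Phys. Rev. **135**, A550 (1964).
[8] F. Qin, F. Wu, W. Zhang, W. Yi, and G.-C. Guo, arXiv:1504.05047.
[9] S.-T. Wu and S. Yip, Phys. Rev. A **67**, 053603 (2003).
[10] M. Huang and I. A. Shovkovy, arXiv:hep-ph/0408268.
[11] M. Kitazawa, D. H. Rischke, and I. A. Shovkovy, arXiv:hep-ph/0602065.
[12] Y.-C. Zhang *et al.*, arXiv:1605.02136.

---

## Supplementary Material

We write $(y)_+=\max(y,0)$ and use a prime for $\partial/\partial D$. The letter $c$ denotes positive constants that may depend on $k_T/k_F$. We define

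$$
\rho^2=b^2+h^2,\qquad L^2=\rho^2+D,\qquad \mathcal N=\frac{m}{4\pi^2v},\qquad \xi_0=\frac{h^2}{4E_T}-\nu .
$$

After averaging over the azimuthal angle $\varphi$, the momentum measure is $\mathcal N\int dh\int_{\xi_0}^\infty d\xi$.

To obtain the spectrum, we write Eq. (2) with Nambu matrices as

$$
{\bf H}=\tau_z{\bf K}+\Delta\tau_x{\bf J}_z-\gamma{\bf J}_z+{\bf k}\cdot{\bf p}/m,\qquad \gamma=vp_x ,
$$

where $p^2/2m$ has been absorbed into $\xi$. The eigenvalues are ${\bf k}\cdot{\bf p}/m+z$, with $z$ a root of a polynomial $f(z)$. The $R$ and $B$ blocks have determinants $d_\pm=(z\pm\gamma)^2-(\xi\mp h)^2-D$. Eliminating them gives $f=d_+d_-\det(z-\xi\tau_z-\Sigma)$, where

$$
\Sigma=\frac{b^2}{2}\sum_\pm\frac{z\pm\gamma+(\xi\mp h)\tau_z\mp\Delta\tau_x}{d_\pm}.
$$

Expanding the determinant yields

$$
f(z)=(z^2-\xi^2)\big[(z^2+\gamma^2-\xi^2-L^2)^2-4(z\gamma+\xi h)^2-4b^2(\xi^2-\gamma^2)\big]+4b^2D\xi^2 . \tag{S1}
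$$

For ${\bf p}=0$ this becomes

$$
f=(z^2-\xi^2)(z^2-E_+^2)(z^2-E_-^2)+4b^2D\xi^2,\qquad E_\pm^2=(\xi\pm\rho)^2+D. \tag{S2}
$$

Let $e_1,e_2,e_3$ be the elementary symmetric functions of $E_1,E_2,E_3$. The coefficients of Eq. (S2) give

$$
e_1^2-2e_2=3\xi^2+2L^2,\qquad e_2^2-2e_1e_3=3\xi^4+4D\xi^2+L^4,\qquad e_3=|\xi|r . \tag{S3}
$$

This proves Eq. (4). It also proves Eq. (8), since $E_1=E_2=L$ at $\xi=0$.

Two further facts follow from the form of ${\bf q}$. Its trace norm $e_1$ is at least ${\rm Tr}|{\bf K}|$, because ${\bf K}$ is its Hermitian part. Also, $E_3\le|\xi|$, because $\xi$ is an eigenvalue of ${\bf q}$.

To prove Eq. (6), we integrate the occupation $(3-\partial_\xi e_1)/2$ over $\xi$ and find

$$
n=\frac{\mathcal N}{2}\int dh\,(e_1-3\xi)_{\xi=\xi_0}\ \ge\ \mathcal N\int dh\,(\rho-\xi_0)_+ . \tag{S4}
$$

At $\nu=0$ and $\Delta=b$, the matrix ${\bf q}$ is affine in $b$, so $n(b)$ is convex. Its value at $b=0$ is $\mathcal N\int dh\,(|h|-\xi_0)_+=k_T^3/3\pi^2$. Equation (S4) shows that $n(b)>n(0)$ for $b>0$ and that $n(b)\to\infty$. Convexity then gives $dn/db>0$.

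The number equation therefore has exactly one solution $b>0$ when $n>k_T^3/3\pi^2$, and none otherwise. This is Eq. (6). The order parameter equation $\mathcal Q'=0$ is linear in $1/a_s$ and fixes it uniquely.

To show that this solution is the global uniform minimum, we calculate

$$
\mathcal Q''=\frac{\mathcal N}{2}\int dh\,A(h,\xi_0),\qquad A(h,\xi_0)=-\int_{\xi_0}^\infty e_1''\,d\xi . \tag{S5}
$$

Take $\xi_0>0$ and $h\ne0$. Introduce polar variables $\xi+i\omega=\sqrt s\,e^{i\theta}$, and let $u=\cos^2\theta$ and $Y=s+L^2$. Equation (S2) gives

$$
\prod_j(\omega^2+E_j^2)=sF,\qquad F=Y^2-4u(\rho^2s+Db^2),\qquad e_1'=\int\frac{d\omega}{2\pi}\frac{F'}{F}.
$$

Since $F'=\partial_sF+4uh^2$, we have

$$
-(\ln F)''=-\partial_s\frac{F'}{F}+\frac{4uh^2F'}{F^2}.
$$

The last term is also a divergence. Direct differentiation verifies that

$$
\frac{4DuF'}{F^2}=-2\,\partial_s\frac{Y-2su}{F}+2\,\partial_\theta\frac{\sin\theta\cos\theta}{F}.
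$$

With $d\xi\,d\omega=ds\,d\theta/2$, both terms reduce to integrals along the boundary $\xi=\xi_0$. The result is $A=g/2+A_2$, where

$$
g=\frac{\xi}{2\pi}\int\frac{F'\,d\omega}{sF}=(\ln\Phi)',\qquad \Phi=\prod_j(\xi+E_j), \tag{S6}
$$

$$
A_2=\frac{h^2\xi}{2\pi D}\int\frac{3\omega^2+L^2-\xi^2}{sF}\,d\omega=\frac{h^2}{2D\Pi}\Big[3\xi+(L^2-\xi^2)\frac{e_1}{r}\Big]. \tag{S7}
$$

Here $\xi=\xi_0$ and $\Pi=e_1e_2-e_3=\prod_{i<j}(E_i+E_j)$. The frequency integrals are evaluated by residues.

Now $F'=2Y-4ub^2\ge2(\xi^2+h^2-w)$. If $\xi_0^2+h^2>w$, then $F'>0$ on the whole half-plane $\xi\ge\xi_0$, so $g$ and $A_2$ are positive. Otherwise $\xi_0<L$, and Eq. (S7) again gives $A_2\ge0$. Thus $A\ge g/2$ always. At $\nu=0$ it also follows that $\mathcal Q''>0$ for every $D\ge b^2$, which excludes competing minima above $\Delta_c$.

For $D<b^2$ we need lower bounds on $g$, and we set $b=1$. Let $\sigma=r'=(\xi^2+h^2-w)/r$. The identity

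$$
r^2=(\xi^2+h^2-w)^2+4h^2(1-\xi^2)
$$

shows that $|\sigma|\le1$ for $\xi\le1$ and $\sigma\ge1$ for $\xi\ge1$. Differentiating Eq. (S3) gives $e_2'=e_1e_1'-1$ and

$$
e_1'=\frac{e_1^2+\xi^2+2e_1\xi\sigma}{2\Pi},\qquad \frac{\Phi'}{\xi}=(e_1+\xi)e_1'-1+\sigma . \tag{S8}
$$

At fixed $e_1$ and $E_3$, both $\Pi$ and $\Phi$ are largest when $E_1=E_2$. These maxima increase with $E_3$ up to $e_1/3$. Since $E_3\le\xi\le e_1/3$,

$$
\Pi\le\tfrac14(e_1-\xi)(e_1+\xi)^2,\qquad \Phi\le\tfrac12\xi(e_1+\xi)^2 .
$$

For $\xi\ge1$, Eq. (S8) then gives $\Phi'/\xi\ge2(e_1+\xi)/(e_1-\xi)$, and hence $g\ge4/(e_1^2-\xi^2)$. Also, $e_1^2\le3\sum_jE_j^2=9\xi^2+6L^2$, with $L^2\le h^2+2$.

For $\xi\le1$, Eq. (S8) gives $\Phi'/\xi\ge-4\xi/(e_1+\xi)$. In this range $e_1\ge2+\xi$, $e_2\ge L^2$ and $r\ge\rho^2-D-\xi^2$. Therefore $\Phi/\xi=\xi^2+e_1\xi+e_2+r\ge2+2\xi$. Altogether,

$$
g\ge\frac{2}{4\xi^2+3h^2+6}\quad(\xi\ge1),\qquad
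g\ge-\frac{\xi}{(1+\xi)^2}\quad(\xi^2+h^2\le w), \tag{S9}
$$

and $g\ge0$ elsewhere.

At $\nu=0$ we write $\xi_0=t^2$ and $|h|=\beta t$, with $\beta=2\sqrt{E_T}$. Since $\mathcal Q'(1)=0$, Taylor's formula for $0<w\le1$ reads

$$
\mathcal Q(1-w)-\mathcal Q(1)=\int_0^w(w-y)\,\mathcal Q''(1-y)\,dy .
$$

The total weight is $w^2/2$. Negative values of $g$ require $y\ge t^4+\beta^2t^2$, which accounts for at most a fraction $(1-t^4-\beta^2t^2)_+^2$ of that weight. Equation (S9) thus implies

$$
\mathcal Q(1-w)-\mathcal Q(1)\ge\tfrac14\mathcal N\beta w^2(I_+-I_-),
$$

$$
I_+=\int_1^\infty\!\frac{2\,dt}{4t^4+3\beta^2t^2+6},\qquad I_-=\int_0^1\frac{t^2(1-t^4-\beta^2t^2)_+^2}{(1+t^2)^2}\,dt .
$$

Let $\bar\beta=\max(1,\beta)$. In $I_+$ we substitute $t\to1/t$ and apply Jensen's inequality with weight $3t^2$. The integrand of $I_-$ is at most $t^2(1-\bar\beta^2t^2)_+^2$. This gives

$$
I_+\ge\frac{2/3}{4+\frac95\beta^2+\frac{18}7}\ge\frac{70}{879\,\bar\beta^2}>\frac{8}{105\,\bar\beta^3}\ge I_- . \tag{S10}
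$$

Hence $\Delta_c$ is the unique global uniform minimum for every allowed $k_T$.

To derive Eq. (7), let $d=|\nu|+|w|+|b-\Delta_c|$. Along the self-consistent solution,

$$
\frac{\partial n}{\partial\mu}=\partial_\nu n+\frac{n'^2}{\mathcal Q''},\qquad \frac{dD}{d\mu}=\frac{n'}{\mathcal Q''}. \tag{S11}
$$

Here $\partial_\nu n\ge0$ because $|\partial_\xi e_1|\le3$. At the point, $n'>0$ because $F'>0$, so $\Gamma>0$.

By Eqs. (S4) and (S5), the quantities $\partial_\nu n$, $n'$ and $\mathcal Q''$ are single integrals over $h$. Outside a small fixed interval around $h=0$, their integrands are smooth and decay at least as $h^{-2}$. Those parts change by $O(d)$.

Inside the interval, Eq. (S3) determines $e_1$ and $e_2$ as smooth functions of $(\xi^2,h^2,D,b,e_3)$, because its Jacobian is $4\Pi\ne0$. Equations (S6)–(S8) then have the form

$$
A(h,|\xi_0|)=a_0+a_1\sigma+a_2\,h^2/r .
$$

The $a_i$ are smooth in $(|\xi_0|,h^2,D,b,r)$, and $a_1=1/(4b^2)+O(|h|+d)$.

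Let $\tilde w=w-\nu^2$, so that $\xi_0^2-w=-\tilde w+O(h^2)$. Then $r$ is comparable to $|\tilde w|+|h|$. Both $r$ and $h^2/r$ differ from their values at the point by $O(d)$, uniformly in $h$. The only larger contribution comes from the term $-\tilde w/r$ in $\sigma$, for which

$$
\int\frac{dh}{r}=\frac1\Delta\ln\frac{b^2}{|\tilde w|}+O(1).
$$

When $\xi_0<0$, Eq. (S5) contains the additional strip $|\xi|<|\xi_0|\le\nu$, with $|h|\le c\sqrt\nu$. In it $|e_1''|\le c(1+|\xi|/r)$, so it contributes $O(\nu^{3/2})$. Replacing $\tilde w$ by $w$ costs $O(\nu^2|\ln|\nu||)$. Consequently,

$$
\mathcal Q''=\mathcal Q''_c-\frac{\mathcal N}{8\Delta_c^3}\,w\ln\frac{\Delta_c^2}{|w|}+O(d). \tag{S12}
$$

In $n'$ and $\partial_\nu n$, the ratio $\tilde w/r$ is multiplied by at least one power of $|\xi_0|\le|\nu|+ch^2$, and contributes $O(d)$. The integrand of $\partial_\nu n$ also contains

$$
\partial_\xi e_3={\rm sgn}(\xi)\big[r+2\xi^2(\xi^2-h^2-w)/r\big].
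$$

Its sign factor is reversed only for $|h|\le c\sqrt\nu$, where the bracket is $O(\sqrt\nu+|w|)$. This again contributes $O(d)$. Inserting Eq. (S12) into Eq. (S11) proves Eq. (7), with remainder $O(d)$.

We can now justify the coordinates $(\nu,w)$. Since $dn/db>0$, the number equation at fixed density gives $b=\Delta_c+O(|\nu|+|w|)$. The order parameter equation then gives $1/a_s$ continuously.

These nearby solutions remain the unique global uniform minima. Indeed, $\mathcal Q$ is continuous, grows as $D^{5/4}$ at large $D$, and is strictly convex near $\Delta_c^2$ by Eq. (S12). The map $(\nu,w)\mapsto(\Omega,1/a_s)$ is injective, because $\partial n/\partial\mu>0$ at fixed $\Omega$ and $a_s$. It is therefore a homeomorphism onto a neighborhood of the point.

Turning to finite pair momentum, we first take $p_x=0$. Then $\gamma=0$, and Eq. (3) gives exactly

$$
\mathcal Q(D,{\bf p};\nu)=\mathcal Q\Big(D,{\bf 0};\nu-\frac{p^2}{2m}\Big)-\frac12\sum_j\int\!\frac{d^3k}{(2\pi)^3}\Big(\frac{|{\bf k}\cdot{\bf p}|}{m}-E_j\Big)_+ .
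$$

The first term increases by $np^2/2m+o(p^2)$. In the second, we keep only the neighborhood of the nodal sphere and rescale $\xi$ by $p$. Fatou's lemma and $\int d\xi\,(y-Z|\xi|)_+=y^2/Z$ then give Eq. (9). At $w=0$, the energy change divided by $p^2$ tends to $-\infty$.

Near the point, for $|w|\ll bvk_0$, Eqs. (8) and (9) give

$$
\frac{n_n}{n}=[1+o(1)]\,\frac{\nu}{\nu_0}\Big[\ln\frac{bvk_0}{|w|}+O(1)\Big],\qquad \nu_0=\frac{n}{2\mathcal N\Delta_c}. \tag{S13}
$$

This $\nu_0$ equals the one in Eq. (10). Since $\nu\ln\nu\to0$, we have $n_n>n$ under the first condition of Eq. (10).

For the stiffness along $x$, we work at the point and set $b=D=1$. The perturbation $-\gamma{\bf J}_z$ lowers $\mathcal Q$ by $\chi\gamma^2/2$, as in spin-orbit coupled Bose gases [12]. The superfluid fraction is $1-mv^2\chi/n$, where

$$
\chi=\int\!\frac{d^3k}{(2\pi)^3}\sum_{i,j}\frac{|\langle i|{\bf J}_z|\bar j\rangle|^2}{E_i+E_j}.
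$$

The state $|j\rangle$ of energy $E_j$ can be chosen real, and $|\bar j\rangle=i\tau_y|j\rangle$ has energy $-E_j$. Terms with $i=j$ vanish because $i\tau_y{\bf J}_z$ is real and antisymmetric. The commutator $[{\bf J}_z,[{\bf J}_z,{\bf H}]]=b\tau_z{\bf J}_x$ gives the sum rule

$$
\sum_{i,j}|\langle i|{\bf J}_z|\bar j\rangle|^2(E_i+E_j)=\partial e_1/\partial b^2 .
$$

The integrand of $\chi$ is therefore at most $(\partial e_1/\partial b^2)/(E_2+E_3)^2$.

To bound the denominator, note that Eq. (S2) has no root above $E_+$. Hence

$$
E_2^2+E_3^2\ge L^2-2\xi(\rho-\xi),\qquad E_2E_3\ge\xi r/E_+ .
$$

At the point, $r^2=(\rho-\xi)^2E_+^2+(\rho+\xi)^2-3$. If $(\rho+\xi)^2\ge3$, these relations give $(E_2+E_3)^2\ge L^2$. Otherwise $2\xi(\rho-\xi)\le(\rho+\xi)^2/4<3/4$. In either case,

$$
(E_2+E_3)^2\ge h^2+\tfrac54 . \tag{S14}
$$

To bound the numerator, we compare $e_1$ with $\bar e=\xi+E_++E_-$, which corresponds to $\bar F=Y^2-4u\rho^2s$. Direct integration gives $\int_0^\infty d\xi\,\partial\bar e/\partial b^2=1$. The angular integral of $\ln(F/\bar F)$ gives

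$$
\int_0^\infty(e_1-\bar e)\,d\xi=\frac12\int_0^\infty\ln\frac{\lambda}{\bar\lambda}\,ds ,
$$

where $\lambda,\bar\lambda>\rho^2$ solve

$$
s=\lambda-D-\frac{Dh^2}{\lambda-\rho^2}=\bar\lambda-D-\frac{D\rho^2}{\bar\lambda-\rho^2}.
$$

At $s=0$ we have $\bar\lambda=L^2$, while $\lambda=\lambda_0$ satisfies $\lambda_0(\lambda_0-\rho^2)\ge Dh^2$. Differentiating and changing variables, we obtain

$$
\int_0^\infty\frac{\partial e_1}{\partial b^2}\,d\xi
=1+\frac12\int_{\lambda_0}^\infty\frac{Dh^2\,d\lambda}{\lambda(\lambda-\rho^2)^2}-\frac12\int_{L^2}^\infty\frac{D\,d\bar\lambda}{(\bar\lambda-\rho^2)^2}\le1 . \tag{S15}
$$

Equations (S14) and (S15) give $\chi\le2\pi\mathcal N/\sqrt5$. Restricting Eq. (S4) to $|h|<4E_T$ and using $\rho\ge(1+|h|)/\sqrt2$ gives $n>4\sqrt2\,\mathcal NE_T$. Since $mv^2=2E_T$,

$$
mv^2\chi/n<\pi/\sqrt{10}<1 . \tag{S16}
$$

It remains to control the nodes, where an expansion in $p$ is not uniform. We use units $b=m=1$. Fix a small $\epsilon>0$, then a small ball $k<k_1$, and finally take $d$ and $p$ sufficiently small.

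Inside the ball, two roots of Eq. (S1) are separated from the other four. We can thus write

$$
f=(z^2-2\alpha z-E^2)f_4(z),
$$

with analytic coefficients and $f_4(0)\simeq4$. The symmetry $f(z;\gamma)=f(-z;-\gamma)$ makes $f_4(0)$ even in $\gamma$ and $\partial_zf_4(0)$ odd.

From Eq. (S1), $f(0)=-\xi^2r^2|_{D\to D-\gamma^2}$ and $\partial_zf(0)=8\gamma h\xi^3$. The first relation shows that $E$ differs from the uniform $E_3$ by $O(p^2)$, and that $E\ge c|\xi h|$. The second then gives $|\alpha|\le c|\gamma|E$.

The two small eigenvalues are ${\bf k}\cdot{\bf p}+\alpha\pm\sqrt{E^2+\alpha^2}$. The sum of their moduli is therefore at most

$$
2E_3+cp^2+2\big(|{\bf k}\cdot{\bf p}|-(1-\epsilon)\bar E\big)_+ ,
$$

where

$$
\bar E=\tfrac12|\xi|\sqrt{(\xi^2-w_1)^2+4h^2},\qquad w_1=1-D+\gamma^2 .
$$

The sum of the other four moduli is analytic and even in $\gamma$, so it changes by $O(p^2)$. These $O(p^2)$ terms integrate to $O(k_1^3p^2)$ over the ball. Outside the ball the spectrum is gapped, and second-order perturbation theory applies. Using Eq. (S16), we find

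$$
\mathcal Q(D,{\bf p})-\mathcal Q(D,{\bf 0})\ge\frac n2\Big[p_\perp^2+\Big(1-\frac{\pi}{\sqrt{10}}\Big)p_x^2\Big]-\epsilon p^2-W, \tag{S17}
$$

$$
W=\frac12\int_{k<k_1}\!\frac{d^3k}{(2\pi)^3}\big(|{\bf k}\cdot{\bf p}|-(1-\epsilon)\bar E\big)_+ .
$$

To estimate $W$, we use

$$
|{\bf k}\cdot{\bf p}|\le y+cp\sqrt{|\xi|}+cp|h|,\qquad y=\sqrt{2\nu_+}\,p_\perp|\cos\varphi| .
$$

We assign $(1-3\epsilon)\bar E$, $\epsilon\bar E$ and $\epsilon\bar E$ to these three terms and bound their positive parts separately. Since $\bar E\ge|\xi h|$, the second term requires $|h|\le cp/(\epsilon\sqrt{|\xi|})$, and the third requires $|\xi|\le cp/\epsilon$. Each contributes at most $ck_1^2p^2/\epsilon$.

For the first term, let $\ell=\max(|w_1|,p)$. The integral $\int d\xi\,dh\,(y-\bar E)_+$ is covered by three regions.

- For $|h|>\ell$, the bound $\bar E\ge|\xi h|$ gives at most $2y^2\ln(1/\ell)$.
- For $|h|<p$, the contribution is at most $ck_1^2\,py$.
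- For $|h|<|w_1|$, the $\xi$ integral is at most $cy^2/|w_1|$, so the contribution is at most $cy^2$. To see this, use $\bar E\ge|\xi w_1|/4$ when $\xi^2\le|w_1|/2$. Otherwise use $\bar E\ge c\sqrt{|w_1|}\,|\xi^2-w_1|$ and integrate in the variable $\xi^2$.

The angular average of $y^2$ is $\nu_+p_\perp^2$. For small enough $k_1$ and $d$, it follows that

$$
W\le(1+c\epsilon)\,\frac{np_\perp^2}{2}\,\frac{\nu_+}{\nu_0}\ln\frac1\ell+\epsilon p^2 . \tag{S18}
$$

Let $D_u=1-w$ be the uniform solution. By Eq. (S12),

$$
\mathcal Q(D,{\bf 0})-\mathcal Q(D_u,{\bf 0})\ge c(D-D_u)^2
$$

nearby. If $\nu\le0$ or $p_\perp=0$, Eqs. (S17) and (S18) show that every nearby state with ${\bf p}\ne0$ lies above the uniform one.

In particular, the point is a strict local minimum in $(D,{\bf p})$. By continuity, the minimizer over a fixed small neighborhood tends to $(\Delta_c^2,{\bf 0})$ as the external parameters approach the point. It is therefore interior, and the estimates apply to it for any $\epsilon$. Together with Eq. (S13), this proves the first line of Eq. (10).

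Finally, suppose that $\nu>0$ and $|w|>e^{-(1-\zeta)\nu_0/\nu}$, and choose $\epsilon\ll\zeta^2$.

- If $\ell\ge|w|^{1+\zeta}$, then $(\nu/\nu_0)\ln(1/\ell)\le1-\zeta^2$. The right side of Eq. (S17) is positive for ${\bf p}\ne0$.
- If $\ell<|w|^{1+\zeta}$, then $|D-D_u|\ge|w|/2$, which costs at least $cw^2$. The possible gain is at most $cp^2\ln(1/p)=o(w^2)$.

The uniform state is the minimum in both cases, which completes the proof of Eq. (10).
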